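\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\CR}{\mathrm{CR}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Chen-Ruan cohomology of cotangent orbifolds]
{Chen-Ruan cohomology of cotangent orbifolds from a cell decomposition of the sphere}
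\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short topological proof of the theorem of Gonz\'alez, Lupercio, Segovia, Uribe and Xicot\'encatl that identifies the virtual cohomology of an almost complex orbifold with the Chen-Ruan cohomology of its cotangent orbifold. The proof uses no trace formula, no orbifold Riemann-Roch theorem and no character theory.
\end{abstract}

\maketitle

\section{Introduction}

The string topology of a closed manifold is reflected in the symplectic geometry of its cotangent bundle: the loop product of Chas and Sullivan \cite{CS} corresponds to the pair of pants product in Floer homology \cite{AS}. For an orbifold $\GG$ there is already something to compare on the constant loops, which form the inertia orbifold $\Lambda\GG$. String topology suggests the virtual product of Lupercio, Uribe and Xicot\'encatl \cite{LUX}, and holomorphic curves give the product of Chen and Ruan \cite{CR}. Gonz\'alez, Lupercio, Segovia, Uribe and Xicot\'encatl \cite{GLSUX} discovered the relation between them.

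\begin{theorem}\label{main}
Let $\GG$ be an almost complex orbifold. There is an isomorphism of graded algebras
$$H^*_\CR(T^*\GG;\C)\cong H^*_\virt(\Lambda\GG;\C).$$
It is the restriction to the zero section, multiplied on each sector by a root of unity.
\end{theorem}

The orbifold need not be compact, effective or a global quotient. The roots of unity do not appear in \cite{GLSUX}, where complex bundles are identified with their conjugates. With the orientations that this identification dictates, the restriction is itself an isomorphism over $\Q$, and we prove this form of the theorem too (Corollary \ref{rational}). With the complex orientations the two products differ by signs, as Edidin, Jarvis and Kimura observed \cite{EJK}, and then the theorem fails over $\R$ (Example \ref{real}).

The proofs in \cite{GLSUX} and \cite{EJK} rest on the formula of Jarvis, Kaufmann and Kimura \cite{JKK}, which expresses the obstruction bundle as a rational combination of eigenbundles and is a form of the Eichler trace formula. Hepworth \cite[Theorem 17]{Hep} sketched a shorter argument, without the signs. He applies Chen and Ruan's Riemann-Roch formula for the rank of the obstruction bundle to every representation of the local group, and then uses the fact that an additive functor on representations is determined by its dimensions. In all of these proofs one first computes the obstruction bundle in terms of ages, and the ages then cancel.

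We bypass that computation. For a cotangent orbifold the obstruction space is, as a real vector space, an \emph{ordinary} cohomology group $H^1(\Sigma;V)^\Gamma$, where $V$ is a tangent space of $\GG$, $\Gamma=\langle g,h\rangle$, and $\Sigma$ is a branched $\Gamma$-cover of the sphere. Divide the sphere into two vertices, one edge and one face. The resulting cochain complex is
$$V^g\oplus V^h\longrightarrow V\longrightarrow V^{gh},$$
and the cokernel of its first map is, by definition, the fiber of the excess bundle of the virtual product. This gives a canonical exact sequence relating the two bundles, and the rational form of the theorem follows at once. The signs come from an integer cocycle on a finite group, so averaging removes them. The only analytic input is the Hodge decomposition of $H^1$ of a compact Riemann surface.

The individual tools are classical. It is remarked in \cite{LUX} that the virtual product is associated with $d$ as the Chen-Ruan product is with $\bar\partial$. Adding a Hodge bundle to its dual to obtain a topological object is Mumford's device \cite[\S5]{Mum}. The cells are those of Grothendieck's dessins d'enfants, and the dimension count that they give is Scott's \cite{Scott}. The cocycle is essentially Meyer's signature cocycle \cite{Meyer, At}. Rescaling sectors by roots of unity goes back to Qin and Wang (see \cite{Ruan}) and is used for the present purpose in \cite[\S4]{EJK}.

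Sections 2 and 3 contain only definitions. The whole proof is in Section 4.

\section{Virtual orbifold cohomology}

We represent an orbifold by a proper \'etale groupoid $\GG$ with an invariant almost complex structure $J$, and we fix an invariant Hermitian metric. Cohomology has rational coefficients unless others are shown. Ranks and dimensions are complex.

The points of $\Lambda\GG$ are the pairs $(y,g)$ and those of $\GG^2$ are the triples $(y,g,h)$, where $g$ and $h$ lie in the finite isotropy group $G_y$. Arrows act by conjugation. At such a point we write
$$V=T_y\GG_0,\qquad \Gamma=\langle g,h\rangle,\qquad c(g)=\dim V-\dim V^g.$$
The maps $e_1,e_2,e_{12}\colon\GG^2\to\Lambda\GG$ send $(y,g,h)$ to $(y,g)$, $(y,h)$ and $(y,gh)$. In a chart $[Y/G]$ they are the inclusions of $Y^g\cap Y^h$ in $Y^g$, $Y^h$ and $Y^{gh}$.

We describe orbibundles by their fibers. On $\GG^2$ we have
$$\VV=V/(V^g+V^h),\qquad \NN=V^{gh}/V^\Gamma.$$
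The first is the \emph{excess bundle}. The second is the normal bundle of the proper immersion $e_{12}$, and its Thom class defines the Gysin map $(e_{12})_*$.

\begin{definition}[\cite{LUX, GLSUX}]
The \emph{virtual orbifold cohomology} $H^*_\virt(\Lambda\GG)$ is $H^*(\Lambda\GG)$, with degrees raised by $2c(g)$ on the component of $(y,g)$, and with the product
$$\alpha\times\beta=(e_{12})_*\bigl(e_1^*\alpha\cdot e_2^*\beta\cdot e(\VV)\bigr),$$
where $e$ denotes the Euler class.
\end{definition}

\section{Chen-Ruan cohomology}

Let $\XX$ be an almost complex orbifold. If $g\in G_x$ acts on $T_x\XX_0$ with eigenvalues $\exp(2\pi i r_k)$, $0\le r_k<1$, its \emph{age} is $\sum_k r_k$.

Let $P=\C\setminus\{0,1\}$, and let $\gamma_0,\gamma_1\in\pi_1(P,\frac12)$ be the positively oriented circles of radius $\frac12$ about $0$ and $1$. For $(x,g,h)\in\XX^2$, the surjection
$$\pi_1(P,\tfrac12)\longrightarrow\Gamma=\langle g,h\rangle,\qquad \gamma_0\mapsto g,\quad\gamma_1\mapsto h,$$
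defines a connected, pointed Galois cover $\Sigma^\circ\to P$. Filling in the punctures gives a compact Riemann surface $\Sigma$ with a $\Gamma$-action, and $\Sigma/\Gamma=\PP^1$. The \emph{obstruction bundle} $\EE\to\XX^2$ is the cokernel of $\bar\partial$ on $\Gamma$-equivariant maps $\Sigma\to T_x\XX_0$, that is,
\begin{equation}\label{obstruction}
\EE=\bigl(H^{0,1}(\Sigma)\otimes_\C T_x\XX_0\bigr)^\Gamma.
\end{equation}
This is the definition in \cite[\S4]{CR} and \cite[\S4.3]{ALR}.

\begin{definition}[\cite{CR}]
The \emph{Chen-Ruan cohomology} $H^*_\CR(\XX)$ is $H^*(\Lambda\XX)$, with degrees raised by twice the age, and with the product
$$\alpha\star\beta=(\tilde e_{12})_*\bigl(\tilde e_1^*\alpha\cdot\tilde e_2^*\beta\cdot e(\EE)\bigr),$$
where $\tilde e_1,\tilde e_2,\tilde e_{12}\colon\XX^2\to\Lambda\XX$ are the evaluation maps of $\XX$.
\end{definition}

\section{The cotangent orbifold}

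From now on $\XX=T^*\GG$. The metric identifies $V^*$ with the conjugate space $\overline V$, and we give $\XX$ an almost complex structure whose tangent spaces along the zero section are $V\oplus\overline V$.\footnote{After splitting $T\XX$ with a connection, one can take $(v,\xi)\mapsto(Jv,-J\xi)$. This anticommutes with the structure $(v,\xi)\mapsto(-\xi,v)$ associated with the canonical symplectic form. The two are therefore joined by a path of almost complex structures and give the same Chen-Ruan ring.}

The isotropy group of a covector at $y$ is its stabilizer in $G_y$. Hence $\Lambda\XX$ is the total space of the bundle $\overline V{}^g$ over $\Lambda\GG$, and $\XX^2$ is the total space of the bundle $\overline V{}^\Gamma$ over $\GG^2$. We write $j$ for both zero sections. They commute with the evaluation maps.

\begin{lemma}\label{grading}
The map $j^*\colon H^*_\CR(T^*\GG)\to H^*_\virt(\Lambda\GG)$ is an isomorphism of graded vector spaces.
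\end{lemma}

\begin{proof}
A zero section is a homotopy equivalence. Each eigenvalue $\exp(2\pi i r)\neq1$ of $g$ on $V$ is matched by the eigenvalue $\exp(2\pi i(1-r))$ on $\overline V$, so the age of $g$ on $V\oplus\overline V$ is $c(g)$.
\end{proof}

Define two bundles on $\GG^2$ by
$$\HH^{1,0}=\bigl(H^{1,0}(\Sigma)\otimes_\C V\bigr)^\Gamma,\qquad
\HH^{0,1}=\bigl(H^{0,1}(\Sigma)\otimes_\C V\bigr)^\Gamma.$$
The Hodge decomposition says that $H^1(\Sigma;\C)$ is the sum of the conjugate subspaces $H^{0,1}(\Sigma)$ and $H^{1,0}(\Sigma)$. Together with \eqref{obstruction}, it gives
\begin{equation}\label{hodge}
H^1(\Sigma;V)^\Gamma=\HH^{0,1}\oplus\HH^{1,0},\qquad
j^*\EE=\HH^{0,1}\oplus\overline{\HH^{1,0}}.
\end{equation}
The next statement is the heart of the proof.

\begin{theorem}\label{sequence}
There is a canonical exact sequence of complex orbibundles on $\GG^2$,
$$0\longrightarrow\HH^{0,1}\oplus\HH^{1,0}\longrightarrow\VV\longrightarrow\NN\longrightarrow0.$$
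\end{theorem}

\begin{proof}
Divide $\PP^1$ into the vertices $0$ and $1$, the edge $(0,1)$, and one face. The face contains no branch point other than $\infty$, so its preimage is a union of discs. We obtain a cell decomposition of $\Sigma$, whose oriented cells form four $\Gamma$-orbits. The edge through the base point has trivial stabilizer, and its ends have stabilizers $\langle g\rangle$ and $\langle h\rangle$. Since $\gamma_0\gamma_1$ goes once around $[0,1]$, the face on one side of this edge has stabilizer $\langle gh\rangle$; the side does not depend on $g$ and $h$.

An equivariant $V$-valued cochain is given by its values on these four cells, each value being fixed by the stabilizer of its cell. Taking $\Gamma$-invariants is exact, so $H^*(\Sigma;V)^\Gamma$ is the cohomology of
$$V^g\oplus V^h\xrightarrow{\ \delta_0\ }V\xrightarrow{\ \delta_1\ }V^{gh},\qquad\delta_0(v,w)=w-v.$$
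We therefore have an exact sequence
$$0\longrightarrow H^1(\Sigma;V)^\Gamma\longrightarrow V/(V^g+V^h)\longrightarrow\operatorname{im}\delta_1\longrightarrow0.$$
On a closed connected oriented surface, a $2$-cochain is a coboundary exactly when its values add up to zero. For the cochain given by $v\in V^{gh}$ the sum is $\sum_{k\in\Gamma/\langle gh\rangle}kv$, a positive multiple of the orthogonal projection of $v$ to $V^\Gamma$. Thus $\operatorname{im}\delta_1$ is the orthogonal complement of $V^\Gamma$ in $V^{gh}$, which is $\NN$.

In a chart of $\GG^2$ the group $\Gamma$, the surface $\Sigma$ and its cells are constant, so these are maps of smooth bundles. The pointed surface $\Sigma$ is functorial in the triple $(\Gamma,g,h)$, so they commute with the arrows of $\GG^2$.
\end{proof}

Consider the locally constant function $\epsilon=\rk\HH^{1,0}+\rk\NN$ on $\GG^2$.

\begin{theorem}\label{products}
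For $\alpha,\beta\in H^*_\CR(T^*\GG)$ we have
$$j^*(\alpha\star\beta)=(e_{12})_*\bigl((-1)^\epsilon\,e_1^*j^*\alpha\cdot e_2^*j^*\beta\cdot e(\VV)\bigr).$$
\end{theorem}

\begin{proof}
We begin with an easy case of the excess intersection formula \cite{Quillen}. Let $F$ be the total space of $\overline V{}^{gh}$ over $\GG^2$. Then $\tilde e_{12}=f\circ u$, where $u\colon\XX^2\to F$ is the inclusion of a subbundle with quotient $\overline\NN$, and $f\colon F\to\Lambda\XX$ is the fiberwise isomorphism covering $e_{12}$. The map $f$ is transverse to the zero section, so for $z\in H^*(\XX^2)$,
$$j^*(\tilde e_{12})_*z=(e_{12})_*\,j^*u^*u_*z=(e_{12})_*\bigl(j^*z\cdot e(\overline\NN)\bigr).$$
Taking $z=\tilde e_1^*\alpha\cdot\tilde e_2^*\beta\cdot e(\EE)$ and using \eqref{hodge}, we get
\begin{equation}\label{bars}
j^*(\alpha\star\beta)=(e_{12})_*\Bigl(e_1^*j^*\alpha\cdot e_2^*j^*\beta\cdot
e\bigl(\HH^{0,1}\oplus\overline{\HH^{1,0}}\oplus\overline\NN\bigr)\Bigr).
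\end{equation}
Without the bars, the bundle in this formula is $\VV$, by Theorem \ref{sequence}. Conjugating a bundle of rank $r$ multiplies its Euler class by $(-1)^r$.
\end{proof}

The convention of \cite{GLSUX} amounts to orienting every bundle by the complex structure of $V$. In other words, the sectors of $T^*\GG$ are oriented as those of $T\GG$, and $j^*\EE$ is oriented as $H^1(\Sigma;V)^\Gamma$, whose class $\VV-\NN$ is the one found there. This erases the bars in \eqref{bars}, so we have already proved the following.

\begin{cor}\label{rational}
With these orientations, $j^*\colon H^*_\CR(T^*\GG;\Q)\to H^*_\virt(\Lambda\GG;\Q)$ is an isomorphism of graded algebras. \qed
\end{cor}

For the complex orientations it remains to remove the sign.

\begin{lemma}\label{coboundary}
There is a locally constant function $b\colon\Lambda\GG\to\Q$ such that $\epsilon=e_1^*b+e_2^*b-e_{12}^*b$.
\end{lemma}

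\begin{proof}
Fix $y$, and for $g,h\in G_y$ put $\tau(g,h)=\rk\HH^{1,0}-\rk\HH^{0,1}$. By Theorem \ref{sequence},
\begin{equation}\label{ranks}
2\epsilon(g,h)=\tau(g,h)+\rk\VV+\rk\NN=\tau(g,h)+c(g)+c(h)-c(gh).
\end{equation}

We recall why $\tau$ is a cocycle \cite{Meyer, At}. For an oriented surface $X$ of finite type with a flat Hermitian bundle $L$, let $\sign X$ be the signature of the possibly degenerate Hermitian form $i\int_X\langle\alpha\wedge\beta\rangle$ on $H^1_c(X;L)$. Note that a surjection which preserves Hermitian forms preserves their signatures. Give $P$ the flat bundle with fiber $V$ and monodromies $g,h$. Then $H^1_c(P;L)=H^1_c(\Sigma^\circ;V)^\Gamma$ maps onto $H^1(\Sigma;V)^\Gamma$, preserving the form up to the factor $|\Gamma|$. The subspaces $\HH^{1,0}$ and $\HH^{0,1}$ are orthogonal, the first positive definite and the second negative definite. Hence $\sign P=\tau(g,h)$.

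Cutting $X$ along a circle $S$ does not change the signature (Novikov additivity). Indeed, let $U$ be an open annulus parallel to $S$ and disjoint from it, and let $I\subset H^1_c(X;L)$ be the image of $H^1_c(U;L)$. By Poincar\'e duality on $U$, the space $I^\perp$ consists of the classes that vanish on $U$, or equivalently on $S$. So $I^\perp$ is the image of $H^1_c(X\setminus S;L)$, and it contains $I$. Passing to the orthogonal of an isotropic subspace preserves the signature, and therefore $\sign X=\sign(X\setminus S)$.

Now take $X=\C\setminus\{0,1,2\}$ with monodromies $g,h,k\in G_y$. Cutting it into two pairs of pants, along a circle around $\{0,1\}$ or along one around $\{1,2\}$, gives
$$\tau(g,h)+\tau(gh,k)=\sign X=\tau(h,k)+\tau(g,hk).$$
By \eqref{ranks}, $\epsilon$ satisfies the same cocycle identity. Averaging it over $k$, we find
$$\epsilon(g,h)=b(g)+b(h)-b(gh),\qquad\text{where}\quad b(g)=\frac1{|G_y|}\sum_{k\in G_y}\epsilon(g,k).$$
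Finally, if $g$ has order $m$, summing this equation over $h=1,g,\dots,g^{m-1}$ gives $b(g)=\frac1m\sum_{l=0}^{m-1}\epsilon(g,g^l)$. This expression is locally constant in $(y,g)$ and invariant under conjugation, so $b$ is a locally constant function on $\Lambda\GG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Phi(\alpha)=\exp(\pi i b)\,j^*\alpha$. This is a graded linear isomorphism by Lemma \ref{grading}. By Lemma \ref{coboundary} and Theorem \ref{products},
\[
\Phi(\alpha)\times\Phi(\beta)
=\exp(\pi ib)\,(e_{12})_*\bigl((-1)^\epsilon\,e_1^*j^*\alpha\cdot e_2^*j^*\beta\cdot e(\VV)\bigr)
=\Phi(\alpha\star\beta).\qedhere
\]
\end{proof}

\section{Final remarks}

When $\GG=[Y/G]$ with $G$ finite, both products are defined before taking $G$-invariants \cite{FG, LUX}. They give algebras $H^*_\virt(Y,G)=\bigoplus_gH^*(Y^g)$ and $H^*_\CR(T^*Y,G)=\bigoplus_gH^*(T^*Y^g)$. Every step of Section 4 holds equivariantly on the manifolds $Y^g\cap Y^h$, so we also obtain the following.

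\begin{cor}
The map $\Phi$ is a $G$-equivariant isomorphism of graded algebras $H^*_\CR(T^*Y,G;\C)\cong H^*_\virt(Y,G;\C)$. \qed
\end{cor}

\begin{remark}
We did not need the value of $b$, but it can be read off from known results. Let $a(g)$ be the age of $g$ on $V$. The Riemann-Roch formula of \cite{CR} (see also \cite[Lemma 1.12]{FG}) states that $\rk\HH^{0,1}+\rk\NN=a(g)+a(h)-a(gh)$. Since $\epsilon=\rk\VV-\rk\HH^{0,1}$, and a finite group has no nonzero homomorphism to $\Q$, it follows that $b(g)=c(g)-a(g)=a(g^{-1})$.
\end{remark}

The last example shows that, with the complex orientations, the field $\C$ in Theorem \ref{main} cannot be replaced by $\Q$ or $\R$. The sign responsible is the one that Fantechi and G\"ottsche \cite{FG} met when comparing symmetric products with Hilbert schemes.

\begin{example}\label{real}
Let $\GG=[(\PP^1\times\PP^1)/S_2]$, with $S_2=\{1,s\}$. Let $x$ be the sum of the point classes of the two factors, and let $t$ be the class $1$ on the twisted sector, which is the diagonal. Both have degree $2$, and $1,x,t,x^2,xt$ is a basis of the virtual ring.

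Over the pair $(s,s)$, both $\VV$ and $\NN$ are the normal bundle of the diagonal, which has Euler number $2$. So $\epsilon(s,s)=1$, and $t\times t$ is twice the class of a point, which is $x^2$. Over the other pairs $\VV=0$ and $\epsilon=0$. By Theorem \ref{products},
$$H^*_\virt(\Lambda\GG;\R)=\frac{\R[x,t]}{(t^2-x^2)+(x,t)^3},\qquad
H^*_\CR(T^*\GG;\R)=\frac{\R[x,t]}{(t^2+x^2)+(x,t)^3}.$$
Both are local rings with maximal ideal $\mathfrak m=(x,t)$. In the first, $(x+t)(x-t)=0$. In the second, the pairing $\mathfrak m/\mathfrak m^2\times\mathfrak m/\mathfrak m^2\to\mathfrak m^2$ is the multiplication of complex numbers, which has no zero divisors. Hence the two real algebras are not isomorphic.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbondandolo and M. Schwarz, \emph{Floer homology of cotangent bundles and the loop product}, Geom. Topol. \textbf{14} (2010), 1569--1722.

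\bibitem{ALR} A. Adem, J. Leida and Y. Ruan, \emph{Orbifolds and stringy topology}, Cambridge Tracts in Mathematics, vol. 171, Cambridge University Press, 2007.

\bibitem{At} M. Atiyah, \emph{The logarithm of the Dedekind $\eta$-function}, Math. Ann. \textbf{278} (1987), 335--380.

\bibitem{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem{CR} W. Chen and Y. Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. \textbf{248} (2004), 1--31.

\bibitem{EJK} D. Edidin, T. J. Jarvis and T. Kimura, \emph{A plethora of inertial products}, Ann. K-Theory \textbf{1} (2016), 85--108; arXiv:1209.2068.

\bibitem{FG} B. Fantechi and L. G\"ottsche, \emph{Orbifold cohomology for global quotients}, Duke Math. J. \textbf{117} (2003), 197--227.

\bibitem{GLSUX} A. Gonz\'alez, E. Lupercio, C. Segovia, B. Uribe and M. A. Xicot\'encatl, \emph{Chen-Ruan cohomology of cotangent orbifolds and Chas-Sullivan string topology}, Math. Res. Lett. \textbf{14} (2007), 491--501; arXiv:math/0610899.

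\bibitem{Hep} R. Hepworth, \emph{The age grading and the Chen-Ruan cup product}, Bull. Lond. Math. Soc. \textbf{42} (2010), 868--878; numbering as in arXiv:0706.4326.

\bibitem{JKK} T. J. Jarvis, R. Kaufmann and T. Kimura, \emph{Stringy K-theory and the Chern character}, Invent. Math. \textbf{168} (2007), 23--81.

\bibitem{LUX} E. Lupercio, B. Uribe and M. A. Xicot\'encatl, \emph{The loop orbifold of the symmetric product}, J. Pure Appl. Algebra \textbf{211} (2007), 293--306; arXiv:math/0606573.

\bibitem{Meyer} W. Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. \textbf{201} (1973), 239--264.

\bibitem{Mum} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and Geometry II, Progr. Math., vol. 36, Birkh\"auser, 1983, pp. 271--328.

\bibitem{Quillen} D. Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. \textbf{7} (1971), 29--56.

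\bibitem{Ruan} Y. Ruan, \emph{Cohomology ring of crepant resolutions of orbifolds}, arXiv:math/0108195.

\bibitem{Scott} L. L. Scott, \emph{Matrices and cohomology}, Ann. of Math. (2) \textbf{105} (1977), 473--492.

\end{thebibliography}

\end{document}
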